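# Convergence, compactness and sharp rates for the covariant Gromov–Hausdorff propinquity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**Previous results.** Latrémolière [L1, Theorem 3.23] proved that the covariant propinquity between two *Lipschitz* dynamical systems vanishes exactly when they are equivariantly isometric. He also proved, without a rate, that fuzzy tori with their dual actions converge to quantum tori [L1, Theorem 4.7]. The strongest related results I know are the following.

- There are sufficient conditions for a Cauchy sequence of Lipschitz systems to converge [L2].
- Convergence in the dual propinquity is characterized for inductive sequences [FLP], and a sufficient criterion modelled on quantum tori appears in [L7]. Li [Li] gave continuous-field criteria for a different distance, which requires neither Leibniz tunnels nor bridges.
- A compactness theorem for the dual propinquity holds inside the closure of the finite-dimensional spaces [L5]. Unrestricted versions exist for the distances of Rieffel [R2] and Kerr [Ke].
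- The dual propinquity is complete [L4, L5]. It was introduced because of obstacles to proving completeness of the earlier quantum propinquity [L3].

**New results.**

1. Theorem A extends the characterization of distance zero to an intrinsic characterization of *all convergent sequences*. It needs no Lipschitz hypothesis on the actions, so neither does the coincidence theorem (Corollary B).
2. Every convergent sequence converges through single bridges with finite-rank pivots. Hence the quantum and dual propinquities have the same topology, and the quantum propinquity is complete (Corollary C).
3. Theorem D gives necessary and sufficient conditions for relative compactness and for convergence of Cauchy sequences.
4. Theorem E gives two-sided estimates for fuzzy and quantum tori. For example, the $m\times m$ clock-and-shift algebras converge to $C(\mathbb T^2)$ at the exact order $m^{-1/2}$.

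The abstract of [L4] calls the dual propinquity complete "unlike the quantum propinquity". Its introduction reports difficulties rather than a counterexample, and Corollary C shows that there is no counterexample.

## 2. Definitions and statements

### Systems and distances

A function $F:[0,\infty)^4\to[0,\infty)$ is *permissible* if it is increasing and $F(x,y,l,l')\ge xl'+yl$. Equality is the *Leibniz* case.

An *$F$-space* $(A,L)$ is a unital C\*-algebra with a densely defined, lower semicontinuous seminorm $L$ on its self-adjoint part, such that:

- $\ker L=\mathbb R1$;
- $L(\frac{ab+ba}2)$ and $L(\frac{ab-ba}{2i})$ are at most $F(\|a\|,\|b\|,L(a),L(b))$;
- $\mathrm{mk}_L(\varphi,\psi)=\sup_{L(a)\le1}|\varphi(a)-\psi(a)|$ metrizes the weak\* topology of the state space $S(A)$.

The last condition is equivalent to total boundedness of $\{L\le1\}$ modulo $\mathbb R1$ [R1]. Thus $A$ is separable. Moreover, if $R\ge\operatorname{diam}S(A)$, then

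$$K=\{a:L(a)\le1,\ \|a\|\le R\}\ \text{ is compact, and }\ \{L\le1\}=K+\mathbb R1. \tag{1}$$

A *proper monoid* $(G,\delta)$ has a left-invariant metric, continuous multiplication and compact closed balls. Write $G[r]$ for the closed $r$-ball about the identity $e$.

An *$F$-system* $\mathbb A=(A,L,G,\delta,\alpha)$ is an $F$-space with a strongly continuous action of a proper monoid by unital positive maps. The *Lipschitz* systems of [L1] also satisfy $L\circ\alpha^g\le C(g)L$ with $C$ locally bounded. We do not assume this.

An *$\varepsilon$-isomorphism* is a pair of identity-preserving maps $\varsigma:G\to H$ and $\varkappa:H\to G$ such that

$$|\delta_H(\varsigma(g)\varsigma(g'),h)-\delta_G(gg',\varkappa(h))|\le\varepsilon\qquad(g,g'\in G[1/\varepsilon],\ h\in H[1/\varepsilon]), \tag{2}$$

and likewise with the roles exchanged. By [L1, Lemma 2.10], on balls of radius $(1/\varepsilon-\varepsilon)/2$ these maps are mutually inverse and preserve distance to $e$ up to $\varepsilon$. On the same balls they are isometric and multiplicative up to $2\varepsilon$.

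An *$\varepsilon$-tunnel* from $(A,L_A,G,\delta_G,\alpha)$ to $(B,L_B,H,\delta_H,\beta)$ consists of an $\varepsilon$-isomorphism, an $F$-space $(D,M)$, and \*-epimorphisms $p:D\to A$ and $q:D\to B$ for which $L_A,L_B$ are the quotient seminorms of $M$. We require:

- **(T1)** Both $S(A)\circ p$ and $S(B)\circ q$ are $\varepsilon$-dense in $S(D)$.
- **(T2)** For each $\varphi\in S(A)$ there is $\psi\in S(B)$ with $\mathrm{mk}_M(\varphi\alpha^gp,\psi\beta^{\varsigma(g)}q)\le\varepsilon$ for all $g\in G[1/\varepsilon]$, and likewise with the roles exchanged.

In the language of [L1], this is an $\varepsilon$-covariant tunnel of $\varepsilon$-magnitude at most $\varepsilon$. The *covariant propinquity* is

$$\Lambda_F^{\rm cov}=\min\{1/\sqrt2,\ \inf\{\varepsilon:\text{an $\varepsilon$-tunnel exists}\}\}.$$

It is a pseudometric on all $F$-systems. Indeed, the proof in [L1, Theorem 3.14 and Proposition 3.22] composes the tunnels and chains the states in (T2), and never uses the Lipschitz condition. Omitting the monoids, (T2) and the cutoff gives the *dual propinquity* $\Lambda_F^*$.

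A *bridge* consists of unital embeddings $\pi,\rho$ of $A,B$ into a C\*-algebra, together with an element $x$ of that algebra, the *pivot*. The set $S_1$ of states vanishing on $(1-x)^*(1-x)$ and $(1-x)(1-x)^*$ must be nonempty. Put

$$N(a,b)=\|\pi(a)x-x\rho(b)\|.$$

The bridge has *length at most $\lambda$* if:

- $S_1\circ\pi$ and $S_1\circ\rho$ are $\lambda$-dense in the two state spaces (*height*);
- each element of $\{L_A\le1\}$ or $\{L_B\le1\}$ has a partner in the other ball with $N(a,b)\le\lambda$ (*reach*).

The *quantum propinquity* $\Lambda_F$ is the infimum of the total lengths of finite chains of bridges between $F$-spaces. It is known that $\Lambda_F^*\le2\Lambda_F$, and that $\Lambda_F^*$ is complete when $F$ is continuous [L4, L5].

### Convergence

Let $\mathbb A_n=(A_n,L_n,G_n,\delta_n,\alpha_n)$ and $\mathbb A=(A,L,G,\delta,\alpha)$ be $F$-systems. A *link* between them consists of two pieces of data.

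- A continuous field over $\mathbb N\cup\{\infty\}$. This is a C\*-subalgebra $E\subset A\oplus\prod_nA_n$ that maps onto $A$, contains the unit and all $(0,(a_n))$ with $\|a_n\|\to0$, and satisfies $\|a_n\|\to\|a\|$ for every $(a,(a_n))\in E$.
- Maps $\varsigma_n:G\to G_n$ and $\varkappa_n:G_n\to G$ which, for each $\varepsilon>0$, are eventually $\varepsilon$-isomorphisms.

We write $a_n\rightsquigarrow a$ if $(a,(a_n))\in E$, and $g_n\rightsquigarrow g$ if $\delta_n(g_n,\varsigma_n(g))\to0$.

**Theorem A.** *For $F$-systems $\mathbb A_n$ and $\mathbb A$, the following are equivalent.*

**(a)** *$\Lambda^{\rm cov}_{F'}(\mathbb A_n,\mathbb A)\to0$ for some permissible $F'\ge F$.*

**(b)** *There is a link with the following properties.*

- **(F1)** *If $L(a)\le1$, there are $a_n\rightsquigarrow a$ with $L_n(a_n)\le1$.*
- **(F2)** *The diameters of the $S(A_n)$ are bounded. Along any subsequence, every bounded sequence with $L_n(a_n)\le1$ has a further subsequence converging to some $a$ with $L(a)\le1$.*
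- **(F3)** *If $a_n\rightsquigarrow a$ and $g_n\rightsquigarrow g$, then $\alpha_n^{g_n}(a_n)\rightsquigarrow\alpha^g(a)$.*

**(c)** *There are faithful unital representations $\pi,\pi_n$ of $A,A_n$ on $\ell^2$ with the following property. For each $\varepsilon>0$ there is a finite-rank operator $0\le x\le1$ such that, for all large $n$, the bridge $(B(\ell^2),x,\pi,\pi_n)$ has length at most $\varepsilon$, and the seminorm*
$$\max\{L(a),\ L_n(b),\ \varepsilon^{-1}\|\pi(a)x-x\pi_n(b)\|\}$$
*on $A\oplus A_n$ underlies a $3\varepsilon$-tunnel.*

**(d)** *$\Lambda_F^{\rm cov}(\mathbb A_n,\mathbb A)\to0$.*

**Corollary B.** *Two $F$-systems, Lipschitz or not, are at distance zero if and only if there are a \*-isomorphism $\Theta:A\to B$ and an isometric monoid isomorphism $\varsigma:G\to H$ such that $L_B\circ\Theta=L_A$ and $\Theta\alpha^g=\beta^{\varsigma(g)}\Theta$ for all $g$.*

**Corollary C.** *The metrics $\Lambda_F$ and $\Lambda_F^*$ induce the same topology. If $F$ is continuous, and in particular in the Leibniz case, $\Lambda_F$ is complete.*

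### Compactness

**Theorem D.** *Let $F$ be continuous and let $\mathcal C$ be a class of $F$-systems. Every sequence in $\mathcal C$ has a subsequence converging to an $F$-system if and only if the following hold for every $r>0$.*

- **(C1)** *For every $\varepsilon>0$, the numbers of $\varepsilon$-balls needed to cover $S(A)$ and $G[r]$ are bounded over $\mathcal C$.*
- **(C2)** *The maps $(g,h)\mapsto gh$ on $G[r]^2$ and $(\varphi,g)\mapsto\varphi\alpha^g$ on $S(A)\times G[r]$ have a common modulus of continuity over $\mathcal C$.*

*A Cauchy sequence of $F$-systems converges if and only if it satisfies* (C2).

For trivial monoids, this is a compactness theorem for the dual and quantum propinquities with no finite-dimensional approximation hypothesis.

### Tori

Fix $d\ge2$ and a norm $|\cdot|$ on $\mathbb R^d$. Let $\ell$ be the quotient length on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Write $\mathbf e(x)=e^{2\pi ix}$ and $\langle x\rangle=\operatorname{dist}(x,\mathbb Z)$.

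For $k\in\{2,3,\dots,\infty\}^d$, put $k_*=\min_jk_j$ and
$$H_k=\{t\in\mathbb T^d:k_jt_j=0\text{ whenever }k_j<\infty\}.$$
Let $\eta$ be a real antisymmetric matrix with $k_j\eta_{ij}\in\mathbb Z$ whenever $k_j<\infty$. Let $A_{k,\eta}$ be the universal C\*-algebra of unitaries satisfying
$$u_iu_j=\mathbf e(\eta_{ij})u_ju_i,\qquad u_j^{k_j}=1\quad(k_j<\infty).$$
(The parameter in [L1] differs from ours by a factor $\pm2$.) The group $H_k$ acts by $\alpha^t(u_j)=\mathbf e(t_j)u_j$. With $L(a)=\sup_{t\ne0}\|\alpha^ta-a\|/\ell(t)$, this is a Leibniz system $\mathbb A_{k,\eta}$ [R1]. We write $\mathbb A_\eta$ when all $k_j=\infty$.

Let $\Gamma$ be the finite group of norm-preserving elements of $GL_d(\mathbb Z)$, and set
$$\Delta=\Delta(\theta,\eta)=\min_{T\in\Gamma}\max_{i,j}\big\langle(\theta-T\eta T^\top)_{ij}\big\rangle .$$

**Theorem E.** *For the Leibniz covariant propinquity there are $c,C>0$, depending only on $d$ and the norm, such that*
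$$c\,(\Delta^{1/2}+k_*^{-1})\ \le\ \Lambda^{\rm cov}(\mathbb A_\theta,\mathbb A_{k,\eta})\ \le\ C\,(\Delta^{1/2}+k_*^{-1/2}).$$
*For the $\ell^1$ norm, $k_*^{-1/2}$ can be replaced by $k_*^{-1}$, so the bounds match for all parameters.*

For any norm, the bounds match whenever $\Delta\ge1/k_*$. This covers every pair of quantum tori. It also covers $\theta=0$, $k=(m,m)$, $\eta_{12}=1/m$, which gives the rate $m^{-1/2}$ announced above. For other norms than $\ell^1$, I do not determine the sharp order when $\Delta$ is much smaller than $1/k_*$.

## 3. Preliminary lemmas

For $y$ in the algebra $D$ of a tunnel, put $\widetilde M(y)=M(\operatorname{Re}y)+M(\operatorname{Im}y)$. By (T1), self-adjoint elements of an $\varepsilon$-tunnel satisfy

$$\|y\|\le\|p(y)\|+\varepsilon M(y),\qquad \|y\|\le\|q(y)\|+\varepsilon M(y). \tag{3}$$

The first lemma is the standard construction of a tunnel from a bridge [L3, L4].

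**Lemma 1.** *Consider two $F$-systems, unital representations $\pi,\rho$ of $A,B$, and a nonzero bounded operator $x:\mathcal H_\rho\to\mathcal H_\pi$. Put $N(a,b)=\|\pi(a)x-x\rho(b)\|$ and $M=\max\{L_A,L_B,N/\lambda\}$ on $A\oplus B$, where $\lambda>0$. Suppose that $Z=\{M\le1\}$ projects onto both $\{L_A\le1\}$ and $\{L_B\le1\}$, and that* (T2) *holds for some $\varepsilon$-isomorphism. Then these data form an $\varepsilon$-tunnel.*

*Proof.* The seminorm $N$ is continuous and satisfies $N(yy')\le\|y\|N(y')+N(y)\|y'\|$. So $M$ is densely defined, lower semicontinuous, and satisfies the $F$-inequality. For scalars, $N(s,t)=|s-t|\,\|x\|$. With (1), this shows that $\ker M=\mathbb R1$ and that $Z$ is totally bounded modulo $\mathbb R1$.

The hypothesis on $Z$ identifies the quotient seminorms. Every state of $A\oplus B$ is a convex combination of a state of $A$ and a state of $B$, so (T2) at the identity implies (T1). ∎

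Now fix a link. For states, write $\varphi_n\rightsquigarrow\varphi$ if $\varphi_n(a_n)\to\varphi(a)$ whenever $a_n\rightsquigarrow a$. We use the following consequences of the definitions freely.

- Links and conditions (F1)–(F3) restrict to subsequences.
- Every sequence of states has a convergent subsequence, because $A$ is separable.
- Every sequence $g_n\in G_n[r]$ has a convergent subsequence, because $G$ is proper.
- If $g_n\rightsquigarrow g$, then $\varkappa_n(g_n)\to g$. If $g^{(n)}\to g$ in $G$, then $\varsigma_n(g^{(n)})\rightsquigarrow g$.

The next lemma is in the spirit of Fell's theory of weak containment [Fe].

**Lemma 2.** *Given a link:*

1. *Every $\varphi\in S(A)$ is a limit of states $\varphi_n\in S(A_n)$.*
2. *There are faithful unital representations $\pi,\pi_n$ on one separable infinite-dimensional Hilbert space $\mathcal H$ such that $\pi_n(a_n)\to\pi(a)$ strongly whenever $a_n\rightsquigarrow a$. The vector states of $\pi$ are weak\* dense in $S(A)$.*

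*Proof.* (1) Choose a sequence $(a^j)$ dense in the self-adjoint part of $A$, and self-adjoint $a_n^j\rightsquigarrow a^j$. For fixed $m$, the compact convex set
$$W_n=\{(\psi(a_n^j))_{j\le m}:\psi\in S(A_n)\}\subset\mathbb R^m$$
has support function $t\mapsto\max\operatorname{sp}(\sum_jt_ja_n^j)$.

These functions are equi-Lipschitz. Since $\max\operatorname{sp}(b)=\|b+s\|-s$ for $s\ge\|b\|$, they converge pointwise to the support function of the corresponding set $W$ for $A$. Hence $W_n\to W$ in Hausdorff distance. A diagonal choice gives states with $\varphi_n(a_n^j)\to\varphi(a^j)$ for every $j$. By density, $\varphi_n\rightsquigarrow\varphi$.

(2) Choose a faithful state $\varphi$ and states $\varphi_n\rightsquigarrow\varphi$. Mixing $\varphi_n$ with a faithful state of weight $1/n$, we may assume that it is faithful. Let $(\mathcal H,\pi)$ and $(\mathcal H_n,\pi_n)$ be countably infinite multiples of the GNS representations. Denote the cyclic vectors of the summands by $\xi^i$ and $\xi_n^i$.

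By Gram–Schmidt, $\mathcal H$ has an orthonormal basis of finite sums $f^j=\sum_i\pi(a^{ij})\xi^i$. Choose $a_n^{ij}\rightsquigarrow a^{ij}$ and form the corresponding finite sums $f_n^j=\sum_i\pi_n(a_n^{ij})\xi_n^i$. Whenever $a_n\rightsquigarrow a$,

$$\langle\pi_n(a_n)f_n^j,f_n^l\rangle\to\langle\pi(a)f^j,f^l\rangle. \tag{4}$$

In particular, each finite Gram matrix of the $f_n^j$ tends to the identity. If $m_n\to\infty$ slowly enough, orthonormalizing $f_n^1,\dots,f_n^{m_n}$ changes these vectors by $o(1)$. Identify $\mathcal H_n$ with $\mathcal H$ by a unitary sending the resulting vectors to $f^1,\dots,f^{m_n}$.

Now (4) says that $\pi_n(a_n)\to\pi(a)$ weakly. Applying this also to $a_n^*a_n$ gives strong convergence.

Finally, the vector states of $\pi$ form a convex set, because $\pi\cong\pi\oplus\pi$. Since $\pi$ is faithful, this set is weak\* dense by Hahn–Banach. ∎

## 4. Proof of Theorem A and its corollaries

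The implications (c)⇒(d)⇒(a) are immediate.

### (a) implies (b)

Finitely many indices do not matter, so take $\varepsilon_n$-tunnels $(D_n,M_n,p_n,q_n,\varsigma_n,\varkappa_n)$ from $\mathbb A$ to $\mathbb A_n$, with $\varepsilon_n\to0$.

Consider the sequences $y_n\in D_n$ for which $p_n(y_n)=a$ is independent of $n$ and $\sup_n\widetilde M_n(y_n)<\infty$. They are bounded by (3), and they form a unital \*-algebra by the $F'$-inequality. Applying (3) to $y_n^*y_n$ gives $\|q_n(y_n)\|\to\|a\|$.

Let $E$ be the closed span of the pairs $(a,(q_n(y_n)))$ and the null sequences. It is a C\*-algebra on which convergence of norms persists. Its image in $A$ contains $\operatorname{dom}L$, so it is all of $A$. We have constructed a link.

*(F1).* If $L(a)\le1$, lift $a$ to $y_n$ with $M_n(y_n)\le1+1/n$. Take $a_n=q_n(y_n)/(1+1/n)$.

*(F2).* By (T1), $\operatorname{diam}S(A_n)\le\operatorname{diam}S(A)+2\varepsilon_n$. Let $(a_n)$ be bounded with $L_n(a_n)\le1$. Lift it to $y_n$ with $M_n(y_n)\le1+1/n$. By (3) and compactness, $p_n(y_n)\to a$ along a subsequence, with $L(a)\le1$. Lift $a$ to $y_n'$ with $M_n(y_n')\le2$. Then
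$$\|a_n-q_n(y_n')\|\le\|p_n(y_n)-a\|+4\varepsilon_n\to0,$$
so $a_n\rightsquigarrow a$ along that subsequence.

*(F3).* If $\mathrm{mk}_{M_n}(\varphi_np_n,\psi_nq_n)\to0$ and $a_n\rightsquigarrow a$, then

$$\psi_n(a_n)-\varphi_n(a)\to0. \tag{5}$$

This holds on the spanning set of $E$, and hence on $E$.

Let $a_n\rightsquigarrow a$ and $c_n\rightsquigarrow\alpha^g(a)$ be self-adjoint, and let $g_n\rightsquigarrow g$. Choose a state $\psi_n$ attaining the norm of $\alpha_n^{g_n}(a_n)-c_n$ in absolute value. Let $\varphi_n\in S(A)$ be its partner in (T2). Applying (5) to the pairs of states indexed by $g_n$ and by the identity gives
$$\psi_n\big(\alpha_n^{g_n}(a_n)-c_n\big)=\varphi_n\big(\alpha^{\varkappa_n(g_n)}(a)-\alpha^g(a)\big)+o(1).$$
The right side tends to zero by strong continuity of $\alpha$. This proves (F3).

### (b) implies (c)

Finite-rank pivots were used for tori in [L6]. Here we obtain them from Lemma 2 and Arveson's argument for quasicentral approximate units [Ar].

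Let $R$ bound all the diameters, and define $K,K_n$ as in (1). Take $\pi,\pi_n$ from Lemma 2, and fix $\varepsilon>0$.

**The pivot.** Choose a finite-rank projection $P\ne0$ such that the states $\omega_\xi\circ\pi$, for unit vectors $\xi\in P\mathcal H$, are $\varepsilon/2$-dense in $S(A)$. Here $\omega_\xi$ is the vector state of $\xi$.

Choose finite-rank projections $P_m\ge P$ increasing to $1$. For each $a$, the commutators $[\pi(a),P_m]$ tend to zero weakly in the Banach space of compact operators. Apply Mazur's theorem simultaneously to the elements of a fine finite net of $K$. We obtain a finite convex combination $x$ of the $P_m$ such that

$$P\le x\le1,\qquad \|[\pi(a),x]\|\le\varepsilon/2\quad\text{whenever }L(a)\le1. \tag{6}$$

Put $N_n(a,b)=\|\pi(a)x-x\pi_n(b)\|$. It is unchanged when the same scalar is added to $a$ and $b$. Since $x$ has finite rank, self-adjoint elements satisfy

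$$a^{(n)}\to a'\text{ in }A,\quad b_n\rightsquigarrow a\quad\Longrightarrow\quad N_n(a^{(n)},b_n)\to\|\pi(a')x-x\pi(a)\|. \tag{7}$$

We prove each remaining assertion for large $n$ by contradiction, passing to subsequences as needed.

**Reach.** Suppose $a^{(n)}\in K$ has no partner with $N_n\le\varepsilon$. We may assume $a^{(n)}\to a\in K$. The sequence $b_n\rightsquigarrow a$ from (F1) then contradicts (6) and (7).

If instead $b_n\in K_n$ has no partner, (F2) gives $b_n\rightsquigarrow a$ with $L(a)\le1$, and the same contradiction follows.

**Height.** Every unit vector $\xi\in P\mathcal H$ satisfies $x\xi=\xi$, so $\omega_\xi\in S_1$. The condition for $A$ therefore holds by the choice of $P$.

Suppose $\psi_n\in S(A_n)$ is at distance greater than $\varepsilon$ from all the states $\omega_\xi\pi_n$. Assume $\psi_n\rightsquigarrow\varphi$, and fix such a $\xi$ with $\mathrm{mk}_L(\varphi,\omega_\xi\pi)\le\varepsilon/2$. There are $b_n\in K_n$ with $|\psi_n(b_n)-\omega_\xi\pi_n(b_n)|>\varepsilon$. By (F2), assume $b_n\rightsquigarrow a$ with $L(a)\le1$. In the limit, $\varepsilon\le\varepsilon/2$, which is false.

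Thus the bridge eventually has length at most $\varepsilon$.

**Covariance.** First note that

$$L(a),L(a')\le1,\quad\|\pi(a')x-x\pi(a)\|\le\varepsilon\quad\Longrightarrow\quad\|a-a'\|\le2\varepsilon. \tag{8}$$

Indeed, $|\omega_\xi\pi(a-a')|\le\varepsilon$ for unit $\xi\in P\mathcal H$, these states are $\varepsilon/2$-dense, and $L(a-a')\le2$.

Let $Z_n$ be the unit ball of the seminorm in (c). By Lemma 1, it remains to check (T2) with $3\varepsilon$. It can fail in two ways.

- Some $\psi_n\in S(A_n)$ has no partner. Then assume $\psi_n\rightsquigarrow\varphi$, and put $\varphi^{(n)}=\varphi$.
- Some $\varphi^{(n)}\in S(A)$ has no partner. Then assume $\varphi^{(n)}\to\varphi$, and choose $\psi_n\rightsquigarrow\varphi$ by Lemma 2.

In either case there are $(a^{(n)},b_n)\in Z_n$ and bounded sequences $g^{(n)}\in G$ and $h_n\in G_n$ such that
$$\big|\varphi^{(n)}(\alpha^{g^{(n)}}a^{(n)})-\psi_n(\alpha_n^{h_n}b_n)\big|>3\varepsilon .$$
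Here $g^{(n)}=\varkappa_n(h_n)$ in the first case and $h_n=\varsigma_n(g^{(n)})$ in the second.

Subtract scalars so that $b_n\in K_n$. Then $|\omega_\xi\pi(a^{(n)})|\le R+\varepsilon$ for unit $\xi\in P\mathcal H$, so $(a^{(n)})$ is bounded. We may therefore assume
$$a^{(n)}\to a',\qquad b_n\rightsquigarrow a,\qquad g^{(n)}\to g,\qquad h_n\rightsquigarrow g,$$
with $L(a),L(a')\le1$. By (F3), $|\varphi\alpha^g(a'-a)|\ge3\varepsilon$. But (7) and (8) give $\|a-a'\|\le2\varepsilon$. This contradiction proves Theorem A. ∎

### Proof of Corollary B

An isomorphism gives an $\varepsilon$-tunnel with $D=A$ for every $\varepsilon$.

Conversely, apply (b) to the constant sequence $\mathbb A_n=\mathbb B$. By (F1), (1) and density of $\operatorname{dom}L_A$, every sequence $b_n\rightsquigarrow a$ is relatively compact in $B$. Since $A$ and $G$ are separable and $H$ is proper, we may pass to a subsequence along which
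$$\Theta(a)=\lim b_n,\qquad \varsigma(g)=\lim\varsigma_n(g)$$
exist for all $a$ and $g$. Then $b_n\rightsquigarrow a$ means $b_n\to\Theta(a)$, and $h_n\rightsquigarrow g$ means $h_n\to\varsigma(g)$.

The map $\Theta$ is an isometric unital \*-homomorphism. By (F1) and (F2), it maps $\{L_A\le1\}$ onto $\{L_B\le1\}$. It is therefore onto, and $L_B\circ\Theta=L_A$.

The map $\varsigma$ is an isometric monoid morphism. It is onto because each constant sequence in $H$ has a $\rightsquigarrow$-convergent subsequence. Finally, (F3) gives equivariance. ∎

### Proof of Corollary C

For trivial monoids, (d)⇒(c) shows that $\Lambda_F^*$-convergence implies $\Lambda_F$-convergence. The converse follows from $\Lambda_F^*\le2\Lambda_F$.

If $F$ is continuous, a $\Lambda_F$-Cauchy sequence is $\Lambda_F^*$-Cauchy, so it converges for $\Lambda_F^*$. Hence it converges for $\Lambda_F$. ∎

## 5. Proof of Theorem D

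### Necessity

Every totally bounded class satisfies (C1). Indeed, for small $\eta$, an $\eta$-tunnel places the two state spaces within Hausdorff distance $\eta$. It also maps $G[r]$ into $H[r+\eta]$ with distortion at most $2\eta$. So covering bounds transfer from a finite net of systems to the whole class.

Suppose (C2) fails for the actions. Then there are $\varepsilon>0$, systems $\mathbb A_n\in\mathcal C$, states with $\mathrm{mk}_{L_n}(\varphi_n,\psi_n)\to0$, elements $g_n,h_n\in G_n[r]$ with $\delta_n(g_n,h_n)\to0$, and $b_n$ with $L_n(b_n)\le1$, such that
$$|\varphi_n\alpha_n^{g_n}(b_n)-\psi_n\alpha_n^{h_n}(b_n)|\ge\varepsilon .$$

Pass to a convergent subsequence of systems and take the link from Theorem A. After subtracting scalars from $b_n$, we may assume that all five sequences converge. The two sequences of states have the same limit, by (F1), and so do $g_n$ and $h_n$. This contradicts (F3).

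The argument for multiplication is the same, because $g_n\rightsquigarrow g$ and $h_n\rightsquigarrow h$ imply $g_nh_n\rightsquigarrow gh$. To see this, use the exchanged form of (2):
$$\delta_n(g_nh_n,\varsigma_n(gh))\le\delta(\varkappa_n(g_n)\varkappa_n(h_n),gh)+o(1)\to0 .$$

### Sufficiency

Let $(\mathbb A_n)$ satisfy (C1) and (C2). Along a subsequence, we construct a system and a link satisfying (F1)–(F3). The construction of the algebra is a sequential version of ultraproduct arguments such as [GI].

**The algebra.** State spaces are connected, so (C1) bounds their diameters by some $R>0$. The sets $K_n$ from (1) embed isometrically in the sets of 1-Lipschitz functions $S(A_n)\to[-R,R]$. Hence they are uniformly totally bounded. Choose $x_n^j\in K_n$ so that for every $\varepsilon$ there is $J$ with $\{x_n^1,\dots,x_n^J\}$ $\varepsilon$-dense in $K_n$ for all $n$.

Let $E\subset\prod A_n$ be the separable C\*-algebra generated by the unit, the null sequences and the sequences $(x_n^j)_n$. Pass to a subsequence along which $\|a_n\|$ converges for every $(a_n)\in E$. Let $A$ be the quotient of $E$ by the null sequences. This defines a continuous field, and we write $x_n^j\rightsquigarrow x^j$. Convergence of norms gives the following principle.

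**(P)** If $b_n^m\rightsquigarrow b^m$ and $\lim_m\limsup_n\|a_n-b_n^m\|=0$, then $(b^m)$ is Cauchy and $a_n\rightsquigarrow\lim_mb^m$.

Let $K$ be the closure of $\{x^j\}$. By the pigeonhole principle, $\{x^1,\dots,x^J\}$ is $\varepsilon$-dense in $K$, so $K$ is compact. The pigeonhole principle, a diagonal argument and (P) show that every sequence $a_n\in K_n$, along any subsequence, has a further subsequence converging to a point of $K$.

Conversely, if $a_n\rightsquigarrow a\in K$, then
$$\limsup_n\operatorname{dist}(a_n,K_n)\le\inf_j\|a-x^j\|=0.$$
So $K$ is exactly the set of limits of sequences from the $K_n$. In particular, it is convex and symmetric.

Let $L$ be the Minkowski functional of the closed set $K+\mathbb R1$. It is lower semicontinuous, has kernel $\mathbb R1$, and satisfies (F1) and (F2). By scaling, (F2) gives $L(a)\le\liminf L_n(a_n)$ whenever $a_n\rightsquigarrow a$.

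Together with (F1) and continuity of $F$, this passes the $F$-inequality to $L$. The complex span of $\operatorname{dom}L$ is then a \*-algebra containing the generators, so it is dense. Thus $(A,L)$ is an $F$-space.

**The monoid.** We apply Gromov's compactness theorem for pointed proper metric spaces [Gr]. Along a subsequence, there are a proper pointed space $(G,\delta,e)$ and base-point-preserving maps $\varsigma_n,\varkappa_n$ such that
$$|\delta_n(\varsigma_n(g),h)-\delta(g,\varkappa_n(h))|\to0$$
uniformly on balls of each fixed radius. Define $\rightsquigarrow$ as before. Distances pass to limits, bounded sequences have convergent subsequences, and the analogue of (P) holds.

By left invariance, products of bounded sequences are bounded. Pass to a subsequence along which $\varsigma_n(g)\varsigma_n(h)$ converges for all $g,h$ in a countable dense set. By (C2) and (P), $g_nh_n$ converges whenever $g_n\rightsquigarrow g$ and $h_n\rightsquigarrow h$. Its limit depends only on $(g,h)$, and depends on it continuously. Call it $gh$. Associativity, the identity law and left invariance pass to the limit.

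For fixed $\varepsilon$, the pairs $(\varsigma_n,\varkappa_n)$ are eventually $\varepsilon$-isomorphisms. Otherwise, take convergent subsequences of triples violating (2) or its exchanged form. Both distances in that inequality then have the same limit, a contradiction.

**The action.** Fix $r$, and let $w$ be the modulus in (C2). For $a\in K_n$ and $g,h\in G_n[r]$,

$$\|\alpha_n^ga-\alpha_n^ha\|\le w(\delta_n(g,h)). \tag{9}$$

Moreover, for every $\varepsilon>0$ there is $l=l(\varepsilon,r)>0$ such that $c=\alpha_n^g(a)$ satisfies

$$|\varphi(c)-\psi(c)|\le\min\{2R,\ w(\mathrm{mk}_{L_n}(\varphi,\psi))\}\le2\varepsilon+l\,\mathrm{mk}_{L_n}(\varphi,\psi) \tag{10}$$

for all states $\varphi,\psi$.

We claim that $\operatorname{dist}(c,\{L_n\le l\})\le\varepsilon$. Otherwise, a bounded hermitian functional $f$ strictly separates $c$ from the sum of $\{L_n\le l\}$ and the self-adjoint $\varepsilon$-ball. Necessarily $f(1)=0$. By the Jordan decomposition, we may rescale so that $f=\varphi-\psi$ for two states, with $\|f\|=2$. Separation then reads $f(c)>l\,\mathrm{mk}_{L_n}(\varphi,\psi)+2\varepsilon$, contradicting (10).

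By the claim, (F2), a diagonal argument and (P), every sequence $\alpha_n^{g_n}(a_n)$ with $a_n\in K_n$ and $g_n\in G_n[r]$ has a convergent subsequence. Pass to a subsequence along which $\alpha_n^{\varsigma_n(g)}(x_n^j)$ converges for every $j$ and every $g$ in a countable dense set.

The maps $\alpha_n^g$ are contractions, and the $x^j$ together with $1$ span a dense subspace of $A$. So (9) and (P) show that $\alpha_n^{g_n}(a_n)$ converges whenever $a_n\rightsquigarrow a$ and $g_n\rightsquigarrow g$. The limit depends only on $(g,a)$; call it $\alpha^g(a)$.

Linearity, unitality, positivity and the action law pass to the limit. Strong continuity follows from (9) and density. Thus (F3) holds, and Theorem A gives convergence.

Finally, a Cauchy sequence is totally bounded, so it satisfies (C1). It converges exactly when it has a convergent subsequence. This proves the last assertion. ∎

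**Remark.** Suppose $L_n\circ\alpha_n^g\le C(r)L_n$ for all $n$ and all $g\in G_n[r]$. Then (F1)–(F3) show that the limit is Lipschitz.

Without such bounds, non-Lipschitz limits must be allowed. Let $\mathbb N$ act on $C[0,1]$ by composition with the iterates of $f_n(t)=\min\{nt,\sqrt t\}$. By Theorem A with the constant field, these Lipschitz systems converge to the system defined by $\sqrt t$. By Corollary B, they have no Lipschitz limit.

## 6. Proof of Theorem E

Constants $c,C$ depend only on $d$ and the norm, and may change from line to line. For $n\in\mathbb Z^d$, put $u^n=u_1^{n_1}\cdots u_d^{n_d}$. In $A_{k,\eta}$ we have
$$u^nu^m=\mathbf e(n^\top\eta m)\,u^mu^n,$$
and the eigenspace of the character $t\mapsto\mathbf e(n\cdot t)$ is $\mathbb Cu^n$. When comparing two algebras $A$ and $B$, we denote their generators by $u_j$ and $v_j$, and their actions by $\alpha$ and $\beta$.

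### 6.1. Changing the deformation parameter

We show that $\Lambda^{\rm cov}(\mathbb A_\theta,\mathbb A_\eta)\le C\Delta^{1/2}$. Put $A=A_\theta$ and $B=A_\eta$.

For $T\in\Gamma$, the generators $v^{T^\top e_j}$ identify $\mathbb A_\eta$ with $\mathbb A_{T\eta T^\top}$. Integer changes of $\eta$ also leave the system unchanged. So we may assume that $\zeta=\theta-\eta$ has Euclidean operator norm $\hbar\le d\Delta$. We may also assume $\hbar>0$.

**Equivariant completely positive maps.** We use Weyl unitaries, as in [GS]. The exponent $1/2$ goes back to the perturbation theorem of [HR]. On Fock space, with vacuum state $\omega$,
$$W(z)W(z')=e^{-i\operatorname{Im}\langle z,z'\rangle/2}\,W(z+z'),\qquad\omega(W(z))=e^{-\|z\|^2/4}.$$
The positive semidefinite matrix $2\pi(\hbar I-i\zeta)$ is the Gram matrix of vectors $z_1,\dots,z_d$. The unitaries $w_j=W(z_j)$ satisfy
$$w_iw_j=\mathbf e(\zeta_{ij})w_jw_i,\qquad|\omega(w^n)|^2=e^{-\pi\hbar\,n\cdot n}.$$

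Compose the homomorphism $u_j\mapsto v_j\otimes w_j$ with $\mathrm{id}\otimes\omega$. This gives an equivariant unital completely positive map $\Phi:A\to B$ with $\Phi(u^n)=\omega(w^n)v^n$. The complex conjugate representation gives such a map $\Psi:B\to A$ with $\Psi(v^n)=\overline{\omega(w^n)}u^n$. By equivariance, neither map increases the Lipschitz seminorm.

Both composites average the action against the image $\mu$ in $\mathbb T^d$ of the centred Gaussian measure with covariance $\frac{\hbar}{2\pi}I$. Put $s=(\int\ell^2\,d\mu)^{1/2}\le C\sqrt\hbar$. Then

$$\|\Psi\Phi(a)-a\|\le sL_A(a),\qquad\|\Phi\Psi(b)-b\|\le sL_B(b). \tag{11}$$

**A variance estimate.** Represent $B$ faithfully and take a Stinespring dilation $\Phi=V^*\sigma(\cdot)V$. Define the contractive linear map
$$X(a)=\sigma(a)V-V\Phi(a)=(1-VV^*)\sigma(a)V.$$
Let $L_A(a)\le1$, and put $\nu=X(a)^*X(a)=\Phi(a^2)-\Phi(a)^2$. By Kadison's inequality,
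$$0\le\Psi(\nu)\le\Psi\Phi(a^2)-(\Psi\Phi(a))^2\le\int(\alpha^ta-a)^2\,d\mu(t)\le s^2 .$$

By equivariance, $\beta^t(\nu)=X(\alpha^ta)^*X(\alpha^ta)$. Hence $\|X(\alpha^ta)\|=\|\nu\|^{1/2}$, and
$$\|\beta^t\nu-\nu\|\le2\|\nu\|^{1/2}\,\|X(\alpha^ta-a)\|\le2\|\nu\|^{1/2}\ell(t).$$
Now (11) gives $\|\nu\|\le s^2+2s\|\nu\|^{1/2}$. Therefore $\|X(a)\|=\|\nu\|^{1/2}\le3s$.

**The tunnel.** Put $N(a,b)=\|\sigma(a)V-Vb\|$. When $L_A(a)\le1$,
$$\|\Phi(a)-b\|\le N(a,b)\le3s+\|\Phi(a)-b\|.$$
Apply Lemma 1 with $\lambda=4s$ and the identity maps of $\mathbb T^d$. The pairs $(a,\Phi(a))$ and $(\Psi(b),b)$ show that $Z$ projects onto both unit balls.

Every $(a,b)\in Z$ satisfies $\|\Phi(a)-b\|\le4s$ and $\|a-\Psi(b)\|\le5s$. By equivariance, pairing $\psi$ with $\psi\Phi$ and $\varphi$ with $\varphi\Psi$ proves (T2) with $5s$. Hence $\Lambda^{\rm cov}(\mathbb A_\theta,\mathbb A_\eta)\le5s\le C\Delta^{1/2}$.

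### 6.2. Discretizing the group

Let $k_*<\infty$, $A=A_\eta$ and $B=A_{k,\eta}$. Let $Q:A\to B$ be the quotient map. The map $a\mapsto(t\mapsto Q(\alpha^ta))$ identifies $A$ with
$$\{f\in C(\mathbb T^d,B):f(t+h)=\beta^hf(t)\text{ for }h\in H_k\}.$$
Indeed, it is an equivariant \*-homomorphism that maps each one-dimensional eigenspace onto the corresponding eigenspace for translation. So it is bijective by Fejér's theorem. Under this identification, $Q$ is evaluation at $0$ and $L_A$ is the Lipschitz constant.

Let $\lfloor t\rfloor\in H_k$ be obtained by rounding down the coordinates with $k_j<\infty$. Let $Y$ be uniformly distributed in $\prod_j[0,1/k_j)$, where a factor with $k_j=\infty$ means $\{0\}$. Choose $\kappa=C/k_*$ bounding both $\ell(\lfloor t\rfloor-t)$ and $\ell(\lfloor t+Y\rfloor-t)$. Define
$$f_b(t)=\mathbb E\,\beta^{\lfloor t+Y\rfloor}(b).$$

This is the coordinatewise affine interpolation of the orbit of $b$. So $f_b\in A$ and $Q(f_b)=b$. For $L_A(a)\le1$ and $L_B(b)\le1$,

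$$\|f_{Q(a)}-a\|\le\kappa,\qquad\|f_b(t)-f_b(t')\|\le\ell(t-t')+2\kappa. \tag{12}$$

*For the $\ell^1$ norm*, put $\Psi(b)=f_b$ and $s=\kappa$. If $L_B(b)\le1$, then $f_b$ is 1-Lipschitz in each coordinate, and hence 1-Lipschitz.

*For a general norm*, we use Begun's smoothing [Be]. Let $\Psi(b)(t)$ be the average of $f_b(t+y)$ over the ball $|y|\le\sqrt\kappa$. To differentiate in a direction of norm one, decompose the ball into chords in that direction. Each chord contributes the difference of the values of $f_b$ at its endpoints. If $L_B(b)\le1$, then by (12) this difference has norm at most the length of the chord plus $2\kappa$.

The chord lengths integrate to the volume of the ball. The total transverse measure of the chords is at most $C/\sqrt\kappa$ times that volume. Hence $L_A(\Psi b)\le1+C\sqrt\kappa$. Also $\|\Psi(b)-f_b\|\le\sqrt\kappa+2\kappa$. In this case put $s=C\sqrt\kappa$.

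In both cases, $\Psi$ is unital, positive and $H_k$-equivariant, and
$$L_A(\Psi b)\le(1+s)L_B(b),\qquad\|Q\Psi b-b\|\le sL_B(b),\qquad\|\Psi Qa-a\|\le sL_A(a).$$

Apply Lemma 1 with $N(a,b)=\|Q(a)-b\|$ and $\lambda=Cs$. A partner for $a$ is $Q(a)$. Given $b$ with $L_B(b)\le1$, subtract its Haar average, which is a scalar, so that $\|b\|\le\max\ell$. Then $\Psi(b)/(1+s)$ is a partner for $b$.

Every $(a,b)\in Z$ satisfies $\|Qa-b\|\le Cs$ and $\|a-\Psi b\|\le Cs$. Rounding and inclusion form a $2\kappa$-isomorphism, and $\|\alpha^ta-\alpha^{\lfloor t\rfloor}a\|\le\kappa$. So pairing $\psi$ with $\psi Q$ and $\varphi$ with $\varphi\Psi$ proves (T2) with $Cs$.

Thus $\Lambda^{\rm cov}(\mathbb A_\eta,\mathbb A_{k,\eta})\le Cs$. Together with §6.1 and the triangle inequality, this proves both upper bounds.

### 6.3. The lower bound

Take a Leibniz $\varepsilon$-tunnel $(D,M,p,q,\varsigma,\varkappa)$ from $\mathbb A_\theta$ to $\mathbb A_{k,\eta}$. We must show that $k_*^{-1}+\Delta^{1/2}\le C\varepsilon$. The left side is bounded, so we may assume that $\varepsilon$ is smaller than any fixed constant. In particular, all the estimates for $\varsigma$ and $\varkappa$ hold on the whole groups.

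We use the following fact, valid for $0<\gamma\le1/4$:

$$\langle jx\rangle\le\gamma\ \text{ for }1\le j\le J\quad\Longrightarrow\quad\langle x\rangle\le\gamma/J. \tag{13}$$

Indeed, if $0<x\le\gamma$, the first multiple of $x$ exceeding $\gamma$ lies in $(\gamma,1/2]$.

**The mesh.** Suppose $k_j=k_*<\infty$. Elements of $H_k$ with different $j$th coordinates are at distance at least $c/k_*$. If $3\varepsilon<c/k_*$, then the $j$th coordinate of $\varsigma$ is locally constant, and hence zero. This contradicts the $\varepsilon$-density of the range of $\varsigma$ in $H_k$. So $k_*^{-1}\le C\varepsilon$.

**Rigidity of the group maps.** This step uses the usual invariant-mean stability argument (compare [Ka]). Lift $\varsigma(g)+\varsigma(h)-\varsigma(g+h)$ to $z(g,h)\in\mathbb R^d$ with $|z(g,h)|\le2\varepsilon$. The vector
$$z(g,h)+z(g+h,t)-z(h,t)-z(g,h+t)$$
is integral and has norm at most $8\varepsilon$, so it vanishes.

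Let $z_0(g)$ be the mean of $z(g,\cdot)$ for an invariant mean on the discrete abelian group $\mathbb T^d$. Then $|z_0|\le2\varepsilon$ and $z(g,h)=z_0(g)+z_0(h)-z_0(g+h)$. Thus $U=\varsigma-z_0$ is an endomorphism of $\mathbb T^d$, and

$$\ell(Ut-\varsigma(t))\le2\varepsilon,\qquad|\ell(Ut)-\ell(t)|\le3\varepsilon. \tag{14}$$

Fix $r_0>0$ such that $\ell(t)\le2r_0$ forces $\langle t_i\rangle\le1/4$ for all $i$, and assume $3\varepsilon\le r_0$. If $0<\ell(t)\le r_0$, then $\ell(jUt)\le2r_0$ for $1\le j\le r_0/\ell(t)$. By (13), $\ell(Ut)\le C\ell(t)$.

So $U$ is continuous, and is given by an integer matrix in a finite set independent of $\varepsilon$. For small $\varepsilon$, (14) excludes every matrix in that set which does not preserve $\ell$. Hence $U\in\Gamma$. Put $T=U^{-1}$. Since $\ell(\varsigma\varkappa(h)-h)\le\varepsilon$, we obtain

$$\ell(\varkappa(h)-Th)\le3\varepsilon\qquad(h\in H_k). \tag{15}$$

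**Commutation relations.** Let $J$ be an integer with $1\le J\le1/\varepsilon$. Let $n,m\in\mathbb Z^d$ have all coordinates at most $J$ in absolute value. Lift the real and imaginary parts of $u^n$ to obtain $y_n\in D$ with $p(y_n)=u^n$ and $\widetilde M(y_n)\le CJ$. By (3), $\|y_n\|\le C$. Put $b_n=q(y_n)$.

The elements $y_n^*y_n-1$ and $y_ny_m-\mathbf e(n^\top\theta m)y_my_n$ lie in $\ker p$. By the Leibniz inequality, their $\widetilde M$-values are at most $CJ$. So (3) gives

$$\|b_n^*b_n-1\|\le CJ\varepsilon,\qquad\|b_nb_m-\mathbf e(n^\top\theta m)b_mb_n\|\le CJ\varepsilon. \tag{16}$$

For each $\psi\in S(B)$, (T2) supplies a state $\varphi$ such that
$$|\psi(\beta^hb_n)-\mathbf e(n\cdot\varkappa(h))\,\varphi(u^n)|\le CJ\varepsilon\qquad(h\in H_k).$$
Compare this with the case $h=0$, use (15), and take the supremum over $\psi$. The norm is at most twice the numerical radius, so
$$\|\beta^hb_n-\mathbf e(n\cdot Th)\,b_n\|\le CJ\varepsilon .$$
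Multiply by $\mathbf e(-n\cdot Th)$ and integrate over $H_k$. This gives scalars $c_n$ with
$$\|b_n-c_nv^{T^\top n}\|\le CJ\varepsilon .$$

Put $\zeta=\theta-T\eta T^\top$. Substituting in (16) yields
$$\big||c_n|^2-1\big|\le CJ\varepsilon,\qquad|c_nc_m|\,\big|\mathbf e(n^\top\zeta m)-1\big|\le CJ\varepsilon .$$
Choose $J=\lfloor c/\varepsilon\rfloor$ with $c$ small. Then $\langle n^\top\zeta m\rangle\le1/4$ for all the $n,m$ considered. In particular, $\langle ll'\zeta_{ij}\rangle\le1/4$ for $1\le l,l'\le J$. Two applications of (13) give
$$\langle\zeta_{ij}\rangle\le\frac1{4J^2}\le C\varepsilon^2 .$$
Hence $\Delta\le C\varepsilon^2$, which proves Theorem E. ∎
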